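# MELL Cut Elimination with Polynomial Overhead, for Every Strategy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli obtained a polynomial time cost model for intuitionistic multiplicative exponential linear logic (IMELL) by designing a strategy that duplicates only sub-terms of its input. Accattoli and Sacerdoti Coen then implemented that strategy with linear overhead. These results cover neither classical proof nets nor standard strategies such as reduction by levels, whose intermediate proofs can be exponentially large.

We remove both restrictions. We give a deterministic algorithm that computes the cut-free form of an untyped classical MELL proof net in time polynomial in the sizes of the input and the output and in the length of the *shortest* cut elimination sequence. Hence, with input and output accounted for, the number of steps of every strategy is a polynomial cost model. The algorithm recovers an exponentially long run of a token machine directly in compressed form.

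**Keywords:** linear logic, proof nets, cost models, geometry of interaction, grammar compression.

## 1 Introduction

For several strategies of the λ-calculus, counting β-steps is now known to measure time correctly up to a polynomial [2, 10]. The corresponding study of linear logic is recent [1, 4], and so far concerns one strategy of its intuitionistic fragment.

**The Problem.** A cut elimination step may copy a box of any size, so $n$ steps can produce a proof of size exponential in $n$. Accattoli shows that this *size explosion* affects reduction by levels, the usual strategy of implicit computational complexity [1]. It is therefore unclear whether a short cut elimination sequence implies a fast algorithm, even when the result is just a Boolean. There is also a search problem: reducing inside a box before copying it can save exponentially many steps, but it can also waste work on a box that is later erased.

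**The Sub-Term Approach.** Accattoli avoids size explosion through a new calculus for IMELL and a *good strategy* that copies only sub-terms of the input [1]. Accattoli and Sacerdoti Coen implement it in time linear in both the input size and the number of steps [4]. This approach does not apply to strategies that copy a box after reducing inside it.

**This Paper.** We work with Girard's proof nets for classical MELL and their standard steps, allowed anywhere and in any order. Our main result (Theorem 13) is the following.

> If $\pi$ reduces in $n$ steps to a cut-free net $\rho$, then $\rho$ is computable from $\pi$ alone in time polynomial in $|\pi|$, $n$, and $|\rho|$.

Four points deserve emphasis.

- *Classical logic.* To our knowledge, this is the first cost model for classical MELL with unrestricted exponentials. No types are needed.
- *All strategies at once.* The algorithm is given neither the sequence nor its length. It competes with the best sequence, whether or not that sequence can be found efficiently.
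- *Invariance.* The polynomial-time functions are exactly the functions of polynomial growth computed by nets with polynomially short cut elimination (Corollary 14). A polynomial bound on steps needs no accompanying bound on intermediate sizes.
- *The price.* The degree of our polynomial is high. The result is written out in full, so its size occurs in the bound, although only linearly once its height is fixed.

**Architecture of the Proof.** We define a token machine whose runs on a cut-free net describe that net (Sect. 3). Runs lift backwards along cut elimination, so the runs on $\pi$ already describe $\rho$. They can be exponentially long, but a short reduction forces them to have small grammars (Sect. 4). A word with a small grammar can be reconstructed quickly if one can test whether a compressed word is a prefix of it (Sect. 5).

The main difficulty is this test, since the token can be exponentially large too. We prove that it holds only polynomially many contraction choices at any moment, and that the trajectory of each choice inside the token also has a small grammar. The test reconstructs these trajectories and checks only them (Sect. 6).

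**Related Work.** Our machine extends the token machines of Danos and Regnier [11] and Mackie [20], which come from Girard's geometry of interaction [15]. Reading results from token paths goes back to Gonthier, Abadi, and Lévy [16], and transporting paths along reductions is the basis of the theory of persistent paths [5]. Jumps from auxiliary to principal doors occur in Dal Lago's context semantics [8], which measures the worst-case cost of normalizing a net. Executed step by step, token machines can be exponentially slow [3]. Asperti and Mairson proved that Lévy's parallel steps cannot be implemented within elementary overhead [6], so the choice of steps matters.

We use standard algorithms on compressed words, surveyed by Lohrey [19]. Fici, Prezza, and Venturini study the reconstruction of compressible words from substring queries [13]. Our Lemma 11 is a variant for prefix queries, in which the running time must also be polynomial in the compressed size.

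Proofs not given in the text are in the appendix.

## 2 Proof Nets

We recall proof nets [14], without formulas.

**Nodes and Boxes.** Edges are oriented downwards. Each edge is a conclusion of one node and a premise of at most one. The edges that are not premises are the *conclusions of the net*, and they are ordered. The nodes are:

- axioms, with two conclusions called *ends*, and cuts, with two premises;
- $\otimes$, ⅋, and contraction, with two ordered premises and one conclusion;
- dereliction, principal door, and auxiliary door, with one premise and one conclusion;
- $1$, $\bot$, and weakening, with one conclusion.

The premises of the node of conclusion $x$ are written $x_1,x_2$. A *box* is a sub-net bordered by one principal door and any number of auxiliary doors. Premises of doors are inside the box, and their conclusions are outside. Boxes are nested or disjoint, and the *depth* of a net is their maximal nesting. Nets satisfy the usual switching acyclicity condition, which we use only to ensure that the steps below are well defined.

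An axiom is either *plain* or *exponential*. An exponential axiom has a !-end and a ?-end. A *?-edge* is a ?-end or the conclusion of a dereliction, contraction, weakening, or auxiliary door. Premises of contractions and auxiliary doors are called *inner* edges and must be ?-edges.

Typed nets are a special case: declare exponential the axioms on exponential formulas. This also covers recursive formulas, and second-order nets after erasing quantifier nodes. The flavour of an axiom is only an annotation, which we omit from outputs.

**Cut Elimination.** The relation $\to$ consists of the following steps, at any depth.

- *Multiplicative.* A cut between $\otimes$ and ⅋ becomes two cuts between corresponding premises. A cut between $1$ and $\bot$ disappears with these nodes.
- *Axiom.* An axiom and a cut on one of its ends are removed, and the two remaining edges are merged. This applies if the axiom is plain, if its !-end is cut with a ?-edge, or if its ?-end is cut with a principal door.

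In the other steps, the principal door of a box $B$ is cut with the indicated node.

- *Dereliction.* The dereliction and the doors of $B$ are removed. The premises of the dereliction and of the principal door are cut together.
- *Weakening.* The cut, the weakening, and $B$ are erased. Each auxiliary door becomes a weakening.
- *Contraction.* The contraction is removed, and a copy of $B$ is cut with each of its premises. Corresponding auxiliary conclusions are joined, in the same order, by new contractions.
- *Auxiliary door of a box $B'$.* That door is removed, and $B$ and the cut enter $B'$. Each auxiliary conclusion of $B$ leaves $B'$ through a new door.

Only the last step increases the depth, by at most one.

We write $|\pi|$ for the number of nodes. A *branch* of a cut-free net is an upward path from a conclusion to a node without premises. The *height* of the net is the largest number of nodes on a branch.

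## 3 A Machine for Probing Nets

The usual token machine does not detect weakenings or recover the exact arrangement of contractions and boxes. We add *probes* for this purpose. When a probe meets an auxiliary door, it first visits the principal door to find out what becomes of the box.

**States.** A state is $x^{\downarrow}(L;S;M;R)$ or $x^{\uparrow}(L;S;M;R)$. Its *position* consists of an edge $x$, at whose lower end the token stands, and a direction. The other components are:

- the *log* $L$, with one signature for each box containing $x$, outermost first;
- a stack $S$ of signatures, where $X{:}S$ has top $X$;
- a word $M$ over $\{0,1,2\}$;
- the *return stack* $R$, a sequence of items $\#a$, where $a$ is the conclusion of an auxiliary door.

*Signatures* are words over letters attached to ?-edges. A ?-edge $x$ has the letter $x$ if it comes from an axiom or a dereliction, the letters $x^1,x^2$ if it comes from a contraction, and the brackets $[_x$ and $]_x$ if it comes from an auxiliary door. These letters, except $]_x$, are the *heads* of $x$. An occurrence of $x^i$ is a *bit*, of value $i$.

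**Crossing Rules.** These rules leave $R$ unchanged, so we omit it. In all rules, $L$ is a list of distinct variables, and $X,Y,S,M,R$ are variables.

$$
\begin{array}{lrcl}
\text{cut on }x,y & x^\downarrow(L;S;M)&\leadsto&y^\uparrow(L;S;M)\\
\text{plain axiom on }x,y & x^\uparrow(L;S;M)&\leadsto&y^\downarrow(L;S;M)\\
\text{axiom, !-end }u\text{, ?-end }x & u^\uparrow(L;X{:}S;M)&\leadsto&x^\downarrow(L;xX{:}S;M)\\
\text{tensor, par} & x_i^\downarrow(L;S;M)&\leadsto&x^\downarrow(L;S;iM)\\
\text{dereliction} & x_1^\downarrow(L;S;M)&\leadsto&x^\downarrow(L;x{:}S;0M)\\
\text{contraction} & x_i^\downarrow(L;X{:}S;M)&\leadsto&x^\downarrow(L;x^iX{:}S;M)\\
\text{principal door} & x_1^\downarrow(L,Y;S;M)&\leadsto&x^\downarrow(L;Y{:}S;0M)\\
\text{auxiliary door} & x_1^\downarrow(L,Y;X{:}S;M)&\leadsto&x^\downarrow(L;[_xY]_xX{:}S;M)
\end{array}
$$

The first two are symmetric in $x,y$. Each of the other six has a *converse*, obtained by exchanging its sides and reversing both directions. The converses for exponential axioms, contractions, and auxiliary doors have $0M$ in place of $M$ on both sides. The converse for auxiliary doors also requires the brackets of $Y$ to be balanced.

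**Probe Rules.** Write $x^\uparrow\langle L;Y;R\rangle$ for the state with $M=\epsilon$ whose stack $S$ has the single entry $Y$, and similarly for $\downarrow$. Below, $p$ and $a$ are the principal conclusion and an auxiliary conclusion of the same box.

$$
\begin{array}{lrcl}
\text{axiom, !-end }u\text{, ?-end }x & x^\uparrow\langle L;\epsilon;R\rangle&\leadsto&u^\downarrow\langle L;\epsilon;R\rangle\\
\text{jump} & a^\uparrow\langle L;\epsilon;R\rangle&\leadsto&p^\downarrow\langle L;\epsilon;\#aR\rangle\\
\text{bounce, on a dereliction} & x^\uparrow\langle L;\epsilon;\#R\rangle&\leadsto&x^\downarrow\langle L;x;\#R\rangle\\
\text{resume} & p^\uparrow\langle L;Y;\#aR\rangle&\leadsto&a_1^\uparrow\langle L,Y;\epsilon;R\rangle
\end{array}
$$

All rules so far are *silent*. The remaining ones are *visible*.

$$
\begin{array}{lrcl}
\text{tensor, par} & x^\uparrow\langle L;\epsilon;\epsilon\rangle&\leadsto&x_i^\uparrow\langle L;\epsilon;\epsilon\rangle\\
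\text{contraction} & x^\uparrow\langle L;\epsilon;R\rangle&\leadsto&x_i^\uparrow\langle L;\epsilon;R\rangle\\
\text{dereliction} & x^\uparrow\langle L;\epsilon;\epsilon\rangle&\leadsto&x_1^\uparrow\langle L;\epsilon;\epsilon\rangle\\
\text{principal door} & x^\uparrow\langle L;Y;\epsilon\rangle&\leadsto&x_1^\uparrow\langle L,Y;\epsilon;\epsilon\rangle\\
1,\ \bot,\ \text{weakening} & x^\uparrow\langle L;\epsilon;R\rangle&\leadsto&\mathsf{stop}\\
\text{conclusion of the net} & x^\downarrow(L;S;M;R)&\leadsto&x^\uparrow(L;S;M;R)
\end{array}
$$

Visible transitions have *labels*. In the first five rows, the label is the kind of node, together with $i$ when there is a choice. In the last row, it consists of the index of the conclusion, the word $M$, the values of the bits of $S$ from left to right, and whether $R$ is empty.

**Explorations.** The *initial states* are $x^\uparrow\langle\ ;\epsilon;\epsilon\rangle$, for $x$ a conclusion of the net. An *exploration* is a run from an initial state up to its first transition that either stops or uses a conclusion rule with $R$ empty. Its *report* is its starting conclusion followed by its labels. We identify a run with its word of rules.

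Define the sets $\mathrm{Sig}(x)$, for ?-edges $x$, and $\mathrm{Sig}$ by mutual induction. The elements of $\mathrm{Sig}(x)$ are:

- $x\sigma$ with $\sigma\in\mathrm{Sig}$, for an axiom;
- $x$, for a dereliction;
- $x^i\sigma$ with $\sigma\in\mathrm{Sig}(x_i)$, for a contraction;
- $[_x\tau]_x\sigma$ with $\tau\in\mathrm{Sig}$ and $\sigma\in\mathrm{Sig}(x_1)$, for an auxiliary door.

The set $\mathrm{Sig}$ consists of $\epsilon$ and the elements of $\mathrm{Sig}(x)$ for $x$ not inner.

**Lemma 1 (Signatures).** *In a reachable state, all entries of $L$ and $S$ are in $\mathrm{Sig}$, with one exception: on an inner edge $x$, the top of $S$ is in $\mathrm{Sig}(x)$, unless the direction is $\uparrow$ and $M=\epsilon$.*

A rule *fits* a state if its left side matches the position, $M$, and $R$ of the state, disregarding $L$ and $S$.

**Lemma 2 (Determinism).** *If two distinct rules fit a state, then they are the two visible rules of a binary node or the two converse rules of a contraction. A run is determined by its initial state, its length, and its choices at visible rules.*

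**Proposition 3 (Read back).** *Let $\rho$ be cut-free of height $H$. Its explorations correspond bijectively to its branches. Each has length $O(H^2)$, and its states have at most $H$ bits and satisfy $|M|\le H$. The net $\rho$ can be rebuilt from its reports, in time polynomial in the length of a report for each report.*

## 4 Lifting Explorations along Cut Elimination

A *pattern* is a state in which variables may occur. A *formal run* is a sequence of patterns linked by substitution instances of rules, ignoring the balance condition.

A *column* is a node other than an auxiliary door, together with the maximal chain of auxiliary doors directly below it. Columns partition the nodes. Each rule other than a conclusion rule belongs to a node, and hence to a column. Jump and resume belong to the auxiliary door that they name.

**Lemma 4 (Lifting).** *Let $\pi\to\pi'$. There are a word morphism $h$, a translation $T$ from states and patterns of $\pi'$ to those of $\pi$, and a map $\varphi$ from rules of $\pi'$ to words of at most seven rules of $\pi$, with the following properties.*

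1. *$T$ is defined on all instances of sides of rules. It neither erases nor duplicates variables, and it increases the number of bits by at most one. For a substitution $\theta$, one has $T(l\theta)=T(l)(h\circ\theta)$.*
2. *For every rule $\lambda: l\leadsto r$, the word $\varphi(\lambda)$ is a formal run from $T(l)$ to $T(r)$.*
3. *Instantiating these formal runs along an exploration $W'$ of $\pi'$ gives an exploration $\varphi(W')$ of $\pi$ with the same report.*
4. *$\varphi(W')$ uses at most three more columns than $W'$.*

**Standing Notation.** From now on, fix
$$\pi=\pi_0\to\pi_1\to\dots\to\pi_n=\rho,$$
with $\rho$ cut-free of height $H$, and let $N:=|\pi|+n+H$. The sequence is used only in the analysis. Applying Lemma 4 repeatedly, every exploration of $\rho$ has a *lifting* to $\pi$.

**Theorem 5 (Reports are invariant).** *The explorations of $\pi$ are exactly the liftings of those of $\rho$, and they have the same reports. Whenever an exploration of $\pi$ reaches a visible choice, both alternatives extend to explorations.*

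The additive growth in Lemma 4.4 gives the first quantitative result.

**Proposition 6 (Small grammars and few bits).** *Every exploration of $\pi$ is the only word generated by some context-free grammar of size $O(N^4)$. Each of its states has at most $H+8n$ bits.*

**Threads.** We next describe how a bit travels inside the token. View the pair $(L,S)$ as an ordered tree. The children of its root are the entries of $L$, followed by $S$. A stack $X{:}S$ is a binary node. The signature $\epsilon$ is a leaf, $x\sigma$ and $x^i\sigma$ are unary nodes, and $[_x\tau]_x\sigma$ is a binary node with children $\tau,\sigma$. An *address* is a sequence of child indices starting from the root.

The two sides of a rule that does not stop then become trees with the same variables, each occurring once per side. A *move* is a pair $(\lambda,Z)$ of such a rule and one of these variables. It acts on addresses: if an address starts with the address of $Z$ on the left side, that prefix is replaced by the address of $Z$ on the right side. Given $\lambda$ and an address, at most one move applies.

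**Definition 7 (Threads).** Let $w$ be any word of rules, and let its letter $w_s$ be a downward contraction rule. The *thread of $s$ in $w$* is the longest sequence
$$(w_{s+1},Z_1)\cdots(w_{s+k},Z_k)$$
of moves applicable in succession to the address of the bit written by $w_s$. If $s+k<|w|$, the thread *ends at* $s+k+1$. Otherwise it is *open*.

In an actual run, a thread follows its bit until the converse of $w_s$ consumes it, if that ever happens. Open threads correspond to the bits of the last state.

**Proposition 8 (Threads have small grammars).** *Every thread in an exploration of $\pi$ is the only word generated by some context-free grammar of size $O(N^5)$.*

## 5 Preliminaries on Compressed Words

A *straight-line program* (SLP) is an acyclic grammar with one production per nonterminal, of the form $A\to BC$ or $A\to c$. The empty word is represented separately. The grammars constructed for Propositions 6 and 8 convert to SLPs with linear growth. An SLP of size $g$ generates a word of length at most $2^g$, and every factor of that word has an SLP of size $O(g)$. Lengths, letters at given positions, and images under morphisms are computable in polynomial time.

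**Theorem 9 (Known results).**

1. *[17], see also [19]. Suppose that words are defined successively as letters, concatenations of earlier words, or factors of earlier words, with positions given in binary. Then SLPs for them are computable in time polynomial in the size of the definition.*
2. *[18, 21]. Given two SLPs, one can test their words for equality and find the leftmost occurrence of one in the other, if any, in polynomial time. By binary search, the same holds for longest common prefixes.*
3. *[7, 22]. A word with an SLP of size $g$ splits into at most $g$ factors, each of which is a letter or occurs entirely in the text before it.*

A *stack action* $(u,v)$ maps $uw$ to $vw$ and is undefined on words not starting with $u$. The next lemma uses the standard technique for compressed free groups [19].

**Lemma 10 (Compressed stacks).** *Given an initial word and an SLP for a sequence of stack actions, one can decide in polynomial time whether the sequence applies, and if so compute an SLP for the result.*

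**Lemma 11 (Learning from prefixes).** *Let $U$ be an unknown word over a known alphabet $\Sigma$, having an SLP of unknown size $g$. Suppose that an oracle decides whether a given SLP generates a prefix of $U$. Then an SLP for $U$ is computable in time polynomial in $g$ and $|\Sigma|$, counting oracle calls as single steps.*

## 6 Testing Compressed Runs

We want to apply Lemma 11 to explorations, so we need a prefix test. Lemma 10 handles $M$ and $R$. By Lemma 2, a word that respects positions, $M$, and $R$ can first go wrong only by misreading a bit. Such an error is found by following threads, which are themselves computed by Lemma 11.

**Proposition 12 (Prefix test).** *There is an algorithm $\mathsf{Test}$ that takes $\pi$, a conclusion, a number $K$, and an SLP $G$, and runs in time polynomial in $|\pi|+K+|G|$, with the following properties.*

*Let $W$ be an exploration of $\pi$ from that conclusion. Let $P$ be a proper prefix of $W$ that is empty or ends with a visible rule. Suppose that $G$ generates $PF$, where $F$ is a word of silent rules.*

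1. *Soundness: if $\mathsf{Test}$ accepts, then $PF$ is a prefix of $W$. In that case, it also returns the position, SLPs for $M$ and $R$, and the sequence of bit values of the state reached.*
2. *Completeness: if $K\ge N$ and $PF$ is a prefix of $W$, then $\mathsf{Test}$ accepts.*

## 7 Full Cut Elimination

**Theorem 13 (Polynomial overhead for every strategy).** *There are a deterministic algorithm and a polynomial $q$ with the following property. If a net $\pi$ reduces in $n$ steps to a cut-free net $\rho$ of height $H$, then the algorithm, given only $\pi$, computes $\rho$ on a random access machine in time*
$$(|\rho|+1)\cdot q(|\pi|+n+H).$$
*Given its starting conclusion and its binary choices, the report of any single branch of $\rho$ is computable in time $q(|\pi|+n+H)$.*

*Proof.* We enumerate the explorations of $\pi$ depth first. Suppose that we hold an SLP for a proper prefix $P$ of an exploration $W$, empty or ending with a visible rule. Let $U$ be the maximal silent factor following $P$. By Lemma 2, it does not depend on the choice of $W$. By Proposition 6, it has an SLP of size $O(N^4)$.

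For $K=1,2,4,\dots$, run the algorithm of Lemma 11, answering a query $F$ by calling $\mathsf{Test}$ on $PF$ with parameter $K$. Allow it only the number of steps that suffices for SLPs of size $O(K^4)$. Keep its output $F$ if $\mathsf{Test}$ accepts $PF$ and a visible rule fits the state reached.

If $F$ is kept, then $PF$ is a prefix of $W$ by soundness. The next rule of $W$ is visible by Lemma 2, so $F=U$. For $K\ge N$ the oracle is exact and the attempt succeeds. Thus $K<2N$ throughout, and the SLP found for $U$ has size polynomial in $N$, independently of the SLP for $P$.

The data returned by $\mathsf{Test}$ give the next label, or the two possible next labels. At a conclusion, $M$ can be written out, since it is part of a report of $\rho$ and so has length at most $H$. We continue with each alternative, as Theorem 5 allows.

An exploration has at most $H$ visible transitions. Hence all SLPs for prefixes have size polynomial in $N$, and each report costs time polynomial in $N$. There are at most $2|\rho|$ reports. By Theorem 5 they are those of $\rho$, and Proposition 3 rebuilds $\rho$. ∎

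**Invariance.** Represent a binary string by the call-by-name net of its Scott encoding, recalled in Appendix E. Say that a net $\theta$ *computes $f$ in $t$ steps* if, for every string $s$, the application of $\theta$ to $s$ has *some* reduction of length at most $t(|s|)$ to the cut-free form of the net of $f(s)$.

**Corollary 14.** *A function on binary strings is computable in polynomial time if and only if its output length is polynomially bounded and some net computes it in polynomially many steps.*

**Additives.** Extend nets with $\oplus_1$, $\oplus_2$, and Girard's boxes for $\&$. *Lazy* cut elimination adds the step $\&/\oplus_i$, which selects one component of a box, but not the step that commutes a cut into a $\&$-box. Steps are still allowed at any depth.

**Corollary 15.** *Theorem 13 holds for lazy cut elimination in nets with binary additives, provided that $\rho$ has no additive node.*

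**The Exploding Family.** Accattoli and Sacerdoti Coen [4] exhibit terms $\sigma_k$ of size $O(k)$ whose basic evaluation takes $\Omega(2^k)$ steps. As a net, $\sigma_k$ feeds the closed box $v={!!}\lambda m.m$ through $k$ layers. Each layer derelicts its input twice and discards one result, and all layers but the last are boxed.

Moving $v$ into the first layer and reducing there gives $v$ again in six steps: one door, one contraction, two derelictions, one weakening, and one axiom. So $\sigma_k$ has a reduction of length $6k-1$, with a result of constant size. Our algorithm therefore normalizes it in polynomial time, without being told this order.

## 8 What's Next: Structural Rules and Low Degree

Theorem 13 counts Girard's steps, in which contractions are binary nodes. It does not cover additional rules that reassociate contractions or absorb weakenings into them. For the same reason, it makes no claim about arbitrary strategies of the calculus of [1], where these rules are implicit. Such rules can remove many bits from a token at once, so our proof of the bound on bits fails. Commutative additive steps are also not covered.

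A second question is the degree of the overhead. The good strategy has linear overhead [4], while our algorithm nests two learning procedures. We do not know how small the overhead can be when the reference is the shortest sequence.

## References

1. B. Accattoli. Exponentials as substitutions and the cost of cut elimination in linear logic. *Log. Methods Comput. Sci.* 19(4), 2023.
2. B. Accattoli and U. Dal Lago. (Leftmost-outermost) beta reduction is invariant, indeed. *Log. Methods Comput. Sci.* 12(1), 2016.
3. B. Accattoli, U. Dal Lago, and G. Vanoni. The (in)efficiency of interaction. *POPL*, 2021.
4. B. Accattoli and C. Sacerdoti Coen. IMELL cut elimination with linear overhead. *FSCD*, 2024. arXiv:2405.03669.
5. A. Asperti, V. Danos, C. Laneve, and L. Regnier. Paths in the lambda-calculus. *LICS*, 1994.
6. A. Asperti and H. Mairson. Parallel beta reduction is not elementary recursive. *Inf. Comput.* 170, 2001.
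7. M. Charikar et al. The smallest grammar problem. *IEEE Trans. Inf. Theory* 51, 2005.
8. U. Dal Lago. Context semantics, linear logic and computational complexity. *LICS*, 2006.
9. U. Dal Lago and B. Accattoli. Encoding Turing machines into the deterministic λ-calculus. arXiv:1711.10078.
10. U. Dal Lago and S. Martini. The weak lambda calculus as a reasonable machine. *Theor. Comput. Sci.* 398, 2008.
11. V. Danos and L. Regnier. Reversible, irreversible and optimal λ-machines. *Theor. Comput. Sci.* 227, 1999.
12. M. Farach and M. Thorup. String matching in Lempel–Ziv compressed strings. *STOC*, 1995.
13. G. Fici, N. Prezza, and R. Venturini. Adaptive learning of compressible strings. arXiv:2011.07143.
14. J.-Y. Girard. Linear logic. *Theor. Comput. Sci.* 50, 1987.
15. J.-Y. Girard. Geometry of interaction I: interpretation of System F. *Logic Colloquium '88*, 1989.
16. G. Gonthier, M. Abadi, and J.-J. Lévy. Linear logic without boxes. *LICS*, 1992.
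17. C. Hagenah. *Gleichungen mit regulären Randbedingungen über freien Gruppen.* PhD thesis, Universität Stuttgart, 2000.
18. Y. Lifshits. Solving classical string problems on compressed texts. arXiv:cs/0604058.
19. M. Lohrey. Algorithmics on SLP-compressed strings: a survey. *Groups Complex. Cryptol.* 4, 2012.
20. I. Mackie. The geometry of interaction machine. *POPL*, 1995.
21. W. Plandowski. Testing equivalence of morphisms on context-free languages. *ESA*, 1994.
22. W. Rytter. Application of Lempel–Ziv factorization to the approximation of grammar-based compression. *Theor. Comput. Sci.* 302, 2003.

# Proof Appendix

## A Proofs Omitted from Sect. 3 (The Machine)

**Proof of Lemma 1.** By induction on the run. A rule ending at $x^\downarrow$, for a ?-edge $x$, builds its top signature by the clause defining $\mathrm{Sig}(x)$. If $x$ is not inner, this signature is in $\mathrm{Sig}$.

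A converse rule starting from a ?-edge $x$ requires the top signature to start with a head of $x$. That signature is therefore in $\mathrm{Sig}(x)$, and the rule returns its components. At a door, the balance condition ensures that these are the components in the defining clause.

The other rules only move entries of $\mathrm{Sig}$ or create the entry $\epsilon$. When they end on an inner edge, the direction is $\uparrow$ and $M=\epsilon$. ∎

**Proof of Lemma 2.** Exactly one rule starts from each position $x^\downarrow$. For $x^\uparrow$, consider the node above $x$.

- An end of a plain axiom, a !-end, a unit, and a weakening each have one rule.
- At a ?-end or an auxiliary door, $M$ separates the converse from the probe rule.
- At a dereliction or a principal door, $M$ separates the converse from the other rules, and $R$ separates those from each other.
- At $\otimes$ or ⅋, the word $M$ selects one converse or the visible pair.
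- At a contraction, $M$ selects the pair of converses or the visible pair.

The two converses of a contraction require different top signatures. Finally, a rule applies to a state in at most one way, because a balanced $Y$ in $[_xY]_xX$ is unique. ∎

**Proof of Proposition 3.** A probe climbs from a conclusion through states $x^\uparrow\langle L;\epsilon;\epsilon\rangle$, where all entries of $L$ are $\epsilon$. At a node other than an axiom or an auxiliary door, it makes one visible transition.

At an auxiliary door of conclusion $a$, it jumps to the principal conclusion $p$ of the box. It then descends to a conclusion of the net, as there are no cuts, and turns back with $R=\#a$. The edge $p$ is not a ?-edge, so the descent enters each sequence of contractions and auxiliary doors through a dereliction. Thus $M$ starts with $0$ at these nodes, and the converse rules undo the descent. The probe then resumes at $a_1$.

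At an axiom, the token crosses and descends to a conclusion with $R=\epsilon$, which ends the exploration. There is therefore one label per node of the branch, and the bijection and the bounds follow.

Merging common prefixes of the reports gives the forest of nodes above the conclusions. A conclusion label stands for an auxiliary door if $R\ne\epsilon$, and for an axiom end otherwise.

Such a label also describes the descent that produced it. Start at the reported conclusion and go up. Consume a letter of $M$ at each $\otimes$, ⅋, dereliction, or principal door, and a bit value at each contraction, taking the premise indicated. This is correct because the log entries contributed no bits. For an axiom, the walk ends at the other end of the axiom. For an auxiliary door, stop when $M$ is exhausted: since $p$ is not inner, the walk is then at $p$.

This recovers the axioms and the doors of every box. The content of a box is the set of nodes above its doors. ∎

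## B Proofs Omitted from Sect. 4 (Lifting)

**Proof of Lemma 4.** Edges of $\pi'$, including copies, are named after the edges of $\pi$ from which they come. Unless stated otherwise, $h$ preserves letters, $T$ preserves the position, and $\varphi$ maps a rule to the rule with the same name.

The translation $T$ always applies $h$ to the signatures and to $R$, leaving variables fixed, and then makes the changes listed below. We use the following observation.

> (∗) Let $z$ be a ?-edge. A rule ending at $z^\downarrow$ puts an explicit head of $z$ at the front of the top signature. A rule starting at $z^\uparrow$ either has left side $z^\uparrow\langle L;\epsilon;R\rangle$, for some pattern $R$, or requires such a head and a word $M$ starting with $0$.

In cases 3–7, the box $B$ has principal conclusion $p$, which is cut with $z$, and $a$ ranges over its auxiliary conclusions in $\pi$. We first define the maps and check Point 2.

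*Case 1: multiplicative.* Let the cut be on $x,y$. The rule $x_i^\downarrow\leadsto y_i^\uparrow$ of a new cut maps to
$$x_i^\downarrow\leadsto x^\downarrow\leadsto y^\uparrow\leadsto y_i^\uparrow,$$
which pushes and pops $i$. The opposite direction is symmetric. For $1/\bot$, nothing changes.

*Case 2: a plain axiom, or a !-end cut with a ?-edge.* Let the axiom have ends $u,x$, with $u$ cut with $z$. Call the merged edge $z$. The translation moves positions on $z$ to $x$. If the axiom is exponential, set $h(\ell)=x\ell$ for the heads $\ell$ of $z$.

Append $z^\downarrow\leadsto u^\uparrow\leadsto x^\downarrow$ to each rule ending at $z^\downarrow$. Prepend $x^\uparrow\leadsto u^\downarrow\leadsto z^\uparrow$ to each rule starting at $z^\uparrow$. In the exponential case, by (∗), the first sequence writes exactly the extra letter $x$. The second removes it, or uses the probe rule of the axiom.

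*Case 3: dereliction.* Call $a_1$ the edge obtained by merging $a_1$ and $a$. The translation moves positions on it to $a$. On the other edges formerly inside $B$, it inserts the signature $z$ in the log, as the entry of $B$. Set $h(\ell)=[_az]_a\ell$ for the heads $\ell$ of $a_1$.

The two rules of the new cut map to $z_1^\downarrow\leadsto z^\downarrow\leadsto p^\uparrow\leadsto p_1^\uparrow$ and to its reverse. These create and remove the log entry $z$.

To a rule ending at $a_1^\downarrow$, append the downward rule of the door, which writes $[_az]_a$. For a rule starting at $a_1^\uparrow$, use (∗). If it requires a head, prepend the converse rule of the door. Otherwise prepend
$$a^\uparrow\leadsto p^\downarrow\leadsto z^\uparrow\leadsto z^\downarrow\leadsto p^\uparrow\leadsto a_1^\uparrow,$$
that is, jump, cut, bounce, cut, resume. This takes $a^\uparrow\langle L;\epsilon;R\rangle$ to $a_1^\uparrow\langle L,z;\epsilon;R\rangle$. The resulting words have length at most seven.

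*Case 4: weakening.* The rule of the new weakening on $a$ maps to $a^\uparrow\leadsto p^\downarrow\leadsto z^\uparrow\leadsto\mathsf{stop}$.

*Case 5: $z$ is the ?-end of an axiom with !-end $u$.* Call the merged edge $p$. The translation moves positions on $p$ to $u$. Inside $B$, it replaces the log entry $Y$ of $B$ by $zY$. Set $h([_a)=[_az$.

Prepend $u^\uparrow\leadsto z^\downarrow\leadsto p^\uparrow$ to the rules starting at $p^\uparrow$. This adds $z$ to the signature that they move to the log. Append $p^\downarrow\leadsto z^\uparrow\leadsto u^\downarrow$ to the rules ending at $p^\downarrow$. This removes $z$ after the principal door rule, and uses the probe rule of the axiom after a jump. The crossing rules of the auxiliary doors map to themselves, by the choice of $h$.

*Case 6: contraction.* Let the copy $B_i$ have principal conclusion $q_i$ and auxiliary conclusions $b_i$. In $\pi'$, the edge $a$ is the conclusion of the new contraction of $b_1,b_2$. Set
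$$h(a^i)=[_az^i,\qquad h([_{b_i})=\epsilon,\qquad h(]_{b_i})={]_a},\qquad h(\#b_i)=\#a.$$
Inside $B_i$, the translation replaces the entry $Y$ of $B_i$ by $z^iY$. It maps $q_i^\downarrow$ to $z_i^\uparrow$, and $q_i^\uparrow$ to $z_i^\downarrow$. On $b_i$, in either direction $d$, it is
$$T\big(b_i^{d}(L;X{:}S;M;R)\big)=a^{d}(L;[_az^iX{:}S;M;R),$$
except that $T(b_i^\uparrow\langle L;\epsilon;R\rangle)=z_i^\uparrow\langle L;\epsilon;\#aR\rangle$. The affected rules are mapped as follows.

- The rules of the new cuts, the crossing rules of the new contractions, and the jumps from $b_i$ have sides with equal translations. They map to the empty word.
- Rules starting at $q_i^\uparrow$ map to $z_i^\downarrow\leadsto z^\downarrow\leadsto p^\uparrow$, which writes $z^i$, followed by the corresponding rule of $B$.
- The downward rule of the principal door of $B_i$ maps to that of $B$ followed by $p^\downarrow\leadsto z^\uparrow\leadsto z_i^\uparrow$, which removes $z^i$.
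- The crossing rules of the door $b_i$ map to those of $a$, with $z^iY$ for $Y$. Indeed, $T$ turns the top signature $[_{b_i}Y]_{b_i}X$ into $[_az^iY]_aX$.
- The visible rule $a^\uparrow\leadsto b_i^\uparrow$ maps to $a^\uparrow\leadsto p^\downarrow\leadsto z^\uparrow\leadsto z_i^\uparrow$. This pushes $\#a$ and makes the same visible choice.

*Case 7: $z$ is an auxiliary conclusion of $B'$.* Let $p'$ be the principal conclusion of $B'$. In $\pi'$, an auxiliary conclusion $b$ of $B$ is the premise of a new door of $B'$, of conclusion $a$. Set
$$
\begin{array}{lll}
h([_a)=[_a[_z, & h(]_a)={]_z}, & h(\#a)=\#z\#a,\\
h([_b)=\epsilon, & h(]_b)={]_a}, & h(\#b)=\#a.
\end{array}
$$
Inside $B$, the translation replaces the entries $V,Y$ of $B',B$ by the single entry $[_zV]_zY$. It maps $p^\downarrow$ to $z_1^\uparrow$, and $p^\uparrow$ to $z_1^\downarrow$. On $b$, it is
$$T\big(b^{d}(L,V;X{:}S;M;R)\big)=a^{d}(L;[_a[_zV]_zX{:}S;M;R),$$
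except that $T(b^\uparrow\langle L,V;\epsilon;R\rangle)=z_1^\uparrow\langle L,V;\epsilon;\#aR\rangle$. The affected rules are mapped as follows.

- The rules of the new cut, the crossing rules of the new doors, and the jumps from $b$ have sides with equal translations. They map to the empty word.
- Rules starting at $p^\uparrow$ are preceded by $z_1^\downarrow\leadsto z^\downarrow\leadsto p^\uparrow$, which builds $[_zV]_zY$.
- The downward rule of the principal door of $B$ is followed by $p^\downarrow\leadsto z^\uparrow\leadsto z_1^\uparrow$, which splits that signature.
- The crossing rules of the door $b$ map to those of $a$, with $[_zV]_zY$ for $Y$.
- The jump from the new door $a$ maps to $a^\uparrow\leadsto p^\downarrow\leadsto z^\uparrow\leadsto p'^\downarrow$, which pushes $\#z\#a$.
- The resume rule of the new door $a$ maps to that of $z$, which leaves $\#aR$, as required at $b^\uparrow$.

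This proves Point 2.

*Point 1.* The translation inspects the top of $S$ only on the edges $b_i$ and $b$, and inspects $M$ only at upward positions on them. Every rule with a side at such a position makes these data explicit. So $T$ is defined on instances of sides of rules and commutes with substitution. It preserves variables by construction. The morphism $h$ maps each bit to a word with exactly one bit, of the same value, and maps other letters to words without bits. The only additional bit is the $z^i$ inserted in Case 6.

*Point 3.* We must check the balance condition. The words extracted by converse door rules of $\pi$ have the forms
$$z,\qquad h(Y),\qquad z\,h(Y),\qquad z^ih(Y),\qquad [_zh(V)]_zh(Y),$$
where $V,Y$ are log entries along $W'$. These entries are in $\mathrm{Sig}$ by Lemma 1, so it suffices that $h$ maps $\mathrm{Sig}$ to balanced words.

This is immediate in Cases 1–5. In Case 6, the edge $b_i$ is inner. Hence, in a word of $\mathrm{Sig}$, the letters of $a$ and $b_i$ occur only in factors $a^i[_{b_i}\tau]_{b_i}$, whose image is $[_az^ih(\tau)]_a$. In Case 7, the letters of $a$ and $b$ occur only in factors $[_a\upsilon]_a[_b\tau]_b$, whose image is $[_a[_zh(\upsilon)]_zh(\tau)]_a$. Induction on signatures gives balance in both cases.

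Initial states map to initial states, and silent rules map to silent words. A visible rule maps to a word with exactly one visible rule, in last position, of the same kind and with the same choice. At conclusions, $T$ changes the stacks only through $h$. It therefore preserves $M$, the sequence of bit values, and the emptiness of $R$. So the report is unchanged.

*Point 4.* Call *special* the columns of $\pi$ containing the cut and the two nodes above it. Assign to each column of $\pi'$ the column from which it comes. For a new contraction or weakening, take the column of the door that it replaces. For a new cut, take that of the old cut. In every case above, the image of a rule uses only its assigned column and special columns. ∎

**Proof of Theorem 5.** Liftings are explorations with the same reports, by Lemma 4.3.

Suppose that a lifting reaches a visible choice. The corresponding exploration of $\rho$ is then at a binary node. Some other exploration of $\rho$ has the same earlier labels and takes the other premise. By Lemma 2, its lifting agrees with the first one up to the choice, and then takes the other alternative. By induction, every run of $\pi$ from an initial state follows a lifting until that lifting ends. ∎

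**Proof of Proposition 6.** Let $\varphi_i$ be the map for $\pi_{i-1}\to\pi_i$. Write the exploration as $W_0$, where $W_{i-1}=\varphi_i(W_i)$ and $W_n$ is an exploration of $\rho$.

The word $W_n$ has length $O(H^2)$. By Lemma 4.4, each $W_i$ uses $O(H^2+n)$ columns. The depth of $\pi_i$ is at most $|\pi|+n$, so a column has $O(N)$ rules. There are also at most $H$ conclusion transitions. Thus $W_i$ contains $O(N^3)$ distinct rules.

For $\lambda$ occurring in $W_i$, let $E(i,\lambda):=\varphi_1\cdots\varphi_i(\lambda)$ be its *expansion*. For $i>0$, it is a concatenation of at most seven expansions $E(i-1,\lambda')$. Take one nonterminal per expansion, and a start production given by $W_n$. This grammar has size $O(N^4)$.

Every state of $W_{i-1}$ lies at most seven transitions after the translation of a state of $W_i$. The translation adds at most one bit, and so does each transition. This gives the bound $H+8n$. ∎

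**Proof of Proposition 8.** Keep the preceding notation. By Lemma 4.1–2, a non-empty formal run translates to a formal run, compatibly with substitution. Hence each non-empty expansion $E(i,\lambda)$ is a formal run, determined by $(i,\lambda)$, from some pattern $l_{i,\lambda}$. Every occurrence of $\lambda$ in $W_i$ contributes to $W_0$ a substitution instance of this formal run.

The pattern $l_{i,\lambda}$ has the $O(N)$ variables of $\lambda$, each occurring once, and at most $i+1$ explicit bits. Call these variables and bits its *sources*.

Consider a bit of $W_0$ present throughout an occurrence of $E(i,\lambda)$. At the beginning, it is an explicit bit of $l_{i,\lambda}$ or lies in the value of one of its variables. Let $s$ be that source. At each step of the formal run, $s$ lies in the pattern substituted for exactly one variable $Z$ of the rule, and is carried along with that pattern. The move made by the bit names this variable $Z$. Therefore its moves during the occurrence form a word $E(i,\lambda,s)$ that depends only on $(i,\lambda,s)$.

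There are $O(N^5)$ such words. For $i>0$, each is a concatenation of at most seven words of the form $E(i-1,\lambda',s')$, and for $i=0$ each is a single move.

Finally, a thread covers an interval of $W_0$. In the derivation tree of $W_0$, an interval decomposes into $O(H^2+n)$ complete expansions. So the thread is a concatenation of that many words $E(i,\lambda,s)$. ∎

## C Proofs Omitted from Sect. 5 (Compressed Words)

**Proof of Lemma 10.** The action $(u,v)$ followed by $(u',v')$ is $(u,v'w)$ if $v=u'w$, and is $(uw,v')$ if $u'=vw$. Otherwise it is nowhere defined.

Compute the action of each nonterminal bottom up. Each nonterminal adds a constant number of concatenations and factor extractions to one common definition, as in Theorem 9.1. The prefix tests use Theorem 9.1–2. Finally, apply the action of the start symbol to the initial word. ∎

**Proof of Lemma 11.** We compute a Lempel–Ziv parse of $U$. Maintain a decomposition $U=PV$, where the known word $P$ is a sequence of *phrases*. Each phrase is a possibly empty factor of the text before it, followed by one letter. Positions start from $0$.

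To find the next phrase, set $Q:=\epsilon$ and repeat the following round while $Q$ occurs in $P$.

1. Find the leftmost occurrence $s$ of $Q$ in $P$.
2. By binary search with the oracle, find the length $m$ of the longest common prefix of $P[s..]$ and $V$.
3. Find the letter $V[m]$ by trying all letters. If there is none, output $P\cdot P[s..s+m)$. Otherwise set $Q:=P[s..s+m)\cdot V[m]$.

When $Q$ no longer occurs in $P$, append it to $P$ as a new phrase.

*Number of phrases.* Each phrase is the shortest prefix of $V$ that does not occur in $P$. Compare with the factorization of Theorem 9.3. If $P$ ends inside a factor, the rest of that factor occurs in $P$. By induction, the first $k$ phrases cover the first $k$ factors. So there are at most $g$ phrases.

*Number of rounds per phrase.* Let $(s_j,m_j)$ be the values in round $j$. Both sequences strictly increase, since the next $Q$ extends the match at $s_j$ and does not occur at $s_j$. For $j\ge2$, the interval $I_j=[s_j,s_j+m_j)$ is non-empty and is the leftmost occurrence of its content. It therefore contains the last position of a phrase, since otherwise it would lie in a copied part and occur earlier (an observation going back to [12]).

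We claim that $s_{j+2}\ge s_j+m_j$. Put $m=m_j$, $p=s_{j+1}-s_j$, and $r=s_{j+2}-s_{j+1}$, and suppose that $p+r<m$. By the overlaps of the three matches, $V[0..m)$ has period $p$ and $V[0..m_{j+1})$ has period $r$. Since $m<m_{j+1}$,
$$V[m]=V[m-r]=V[m-r-p]=V[m-p]=P[s_{j+1}+m-p]=P[s_j+m].$$
This contradicts the maximality of $m_j$.

Thus the intervals of even index are pairwise disjoint, and there are $O(g)$ rounds per phrase. Each round makes $O(g+|\Sigma|)$ queries. All words involved are defined by $O(g)$ concatenations and factor extractions, so Theorem 9 implements a round in polynomial time. ∎

## D Proofs Omitted from Sect. 6 (Testing Compressed Runs)

**Proof of Proposition 12.** Let $w=PF$, and remove unused nonterminals from $G$. The algorithm checks two conditions.

- (a) Starting from the initial state, consecutive positions agree, and the actions of $w$ on $M$ and $R$ apply.
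- (b) Whenever the thread of $s$ in $w$ ends at $t$, the rule $w_t$ is the converse of $w_s$.

*The conditions characterize prefixes.* A prefix of $W$ satisfies both. Conversely, suppose that $w$ satisfies (a) but is not a prefix of $W$. Since $W$ has a visible rule after $P$ and $F$ is silent, there is a first position $t$ where $w$ and $W$ differ. Both $w_t$ and $W_t$ fit the state reached, and $w_t$ is silent. By Lemma 2, they are the two converses of a contraction.

The bit consumed by $W_t$ was written at some position $s<t$. Its threads in $w$ and $W$ agree before $t$. The two converses have their variables at the same addresses, so both threads end at $t$. The converse of $w_s$ is $W_t$, which differs from $w_t$. Hence (b) fails.

*Checking (a).* Add bottom markers to $M$ and $R$, and regard the position as a one-letter stack. Every rule is then a stack action on each of the three, and Lemma 10 applies.

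*Computing a thread.* Let $A$ be a nonterminal, generating $w_A$. A word of moves is a prefix of the thread of $s$ in $w_A$ exactly when its rules spell a prefix of the part of $w_A$ after $s$, and its actions apply to the initial address. For compressed words, these conditions are decidable in polynomial time by Theorem 9 and Lemma 10. This is an exact oracle, so Lemma 11 computes the thread. The alphabet of moves has size $O(|\pi|^2)$.

*Checking (b).* Compute bottom up the set $O(A)$ of positions whose threads are open in $w_A$. For $A\to c$, this set is a singleton if $c$ writes a bit, and is empty otherwise.

For $A\to BC$, start with $O(C)$ shifted by $|w_B|$. For each $s\in O(B)$, compute its thread in $w_A$. If it is open, add $s$ to $O(A)$. Otherwise check the rule at which it ends.

A thread of $w$ from $s$ that ends at $t$ is checked at the lowest node of the derivation tree covering both positions. So this procedure decides (b).

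*Time.* Suppose that $w$ is a prefix of $W$. Then each $w_A$ is a factor of $W$. The elements of $O(A)$ correspond to distinct bits of one state of $W$, so $|O(A)|\le H+8n$ by Proposition 6. Each computed thread is a prefix of a thread of $W$, so it has an SLP of size $O(N^5)$ by Proposition 8. The checks therefore finish within a fixed polynomial in $N+|G|$.

Let $\mathsf{Test}$ run the checks under this time bound with $|\pi|+K$ in place of $N$, and reject if time runs out. It is then sound for all $K$ and complete for $K\ge N$.

*Output.* Check (a) yields the position, $M$, and $R$. The open threads of $w$ give the bits of the last state, and Lemma 10 gives their addresses. The left-to-right order of the bits is the lexicographic order of these addresses, which is computable by Theorem 9.2. ∎

## E Proofs Omitted from Sect. 7 (Full Cut Elimination)

**Proof of Corollary 14.** We use Girard's call-by-name translation. The net of a λ-term has a main conclusion and one ?-conclusion per free variable.

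- A variable is a plain axiom with a dereliction on one end.
- An abstraction is a ⅋ between the conclusion of its variable and the main conclusion of its body. A weakening is used if the variable does not occur.
- An application boxes the argument, joins the box by a $\otimes$ to one end of a plain axiom, and cuts the result with the function. Shared variables are contracted.

The last clause also defines the application of a net $\theta$ to a string. Scott strings are given by $\overline\epsilon=\lambda x_0x_1y.y$ and $\overline{is}=\lambda x_0x_1y.x_i\overline s$. The net of $\overline s$ becomes cut-free in $|s|$ axiom steps. The result has size $O(|s|+1)$, and $s$ is easily read from it. The "if" direction now follows from Theorem 13.

For the converse, we use the encoding of [9]. For a Turing machine computing $f$ in time $t$, it gives a closed term $F$ such that $F\,\overline s$ reaches $\overline{f(s)}$ in $O(t(|s|)+|s|)$ weak head steps.

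Each of these steps contracts a closed redex $(\lambda x.u)v$. On nets, perform one multiplicative and one axiom step, and then push the closed box of $v$ through the tree above the conclusion of $x$. This costs one step per contraction, door, or weakening of the tree, and two per dereliction. It yields exactly the net of the reduct.

Closed boxes have no auxiliary doors, so these steps do not alter the trees of other variables. Every such tree is thus a copy of one in the initial net, and has size $O(|s|+1)$. The total number of steps is polynomial. ∎

**Proof of Corollary 15.** We use the familiar second-order encoding of additives by exponentials, with the quantifiers erased. Let a $\&$-box have components $\theta_1,\theta_2$, where $\theta_i$ has a main conclusion $A_i$ and $k$ side conclusions $\Gamma$. A side conclusion of the box may count as a ?-edge only if it is one in both components.

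Replace the box by $(G\otimes B_1)\otimes B_2$. Here $B_i$ is a closed box containing $\theta_i$, with its conclusions gathered as (⅋$\Gamma$) ⅋ $A_i$. The net $G$ is the dual tensor of one end of each of $k$ axioms. Their other ends are the side conclusions, and we use exponential axioms for those that are ?-edges. For $k=0$, use $\bot$ and $1$.

Replace a node $\oplus_i$ of premise $A$ by ($y$ ⅋ $D_1$) ⅋ $D_2$. Here $y,y'$ are the ends of a plain axiom, $D_i$ is a dereliction of $y'\otimes A$, and $D_{3-i}$ is a weakening.

The translation has linear size and preserves acyclicity. A MELL step translates to one step. A step $\&/\oplus_i$ translates to two multiplicative steps, a weakening step, a dereliction step, and $O(k+1)$ multiplicative and axiom steps that reconnect $\theta_i$.

No lazy step changes the number of side conclusions of a $\&$-box, so $k=O(|\pi|)$ throughout. The translation of $\pi$ therefore reduces in $O(n|\pi|)$ steps to the translation of $\rho$, which is $\rho$ itself. Theorem 13 applies. ∎
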